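# A short proof of Tomescu's bound for 5-chromatic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knox and Mohar proved that a connected 5-chromatic graph on $n$ vertices has at most $q(q-1)^{n-4}(q-2)(q-3)(q-4)$ proper $q$-colourings for every integer $q\ge5$, and they determined the extremal graphs. Their proof uses their earlier theorem on 4-chromatic graphs and a computer check of more than 150,000 graphs. We give a short, self-contained proof by hand. A brief additional argument covers every larger chromatic number.

## 1. Introduction

Graphs are finite and simple, and colourings are proper. Let $P(G,q)$ be the number of $q$-colourings of $G$, and let $(q)_k=q(q-1)\cdots(q-k+1)$. We say that a graph is *$K_k$ with trees attached* if it arises from $K_k$ by repeatedly adding leaves.

**Theorem 1** (Knox and Mohar [5]). *Let $G$ be a connected 5-chromatic graph on $n$ vertices and let $q\ge 5$ be an integer. Then*
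$$P(G,q)\le (q)_5\,(q-1)^{n-5}.$$
*Equality holds if and only if $G$ is $K_5$ with trees attached, in which case the two sides are equal as polynomials in $q$.*

In [5] this is written in terms of $y=q-1$.

**Previous work.** Tomescu conjectured that $P(G,q)\le(q)_k(q-1)^{n-k}$ for every connected $k$-chromatic graph with $k\ge4$, first for $q=k$ [7] and later for all $q\ge k$ [8].

- Brown and Erey [1] proved this for $q$ large in terms of $n$. Erey [2] proved it for graphs with independence number at most 2.
- Knox and Mohar proved the case $k=4$ in [4], using list chromatic polynomials.
- They proved the case $k=5$ in [5], using [4] and three computer calculations. These concern the 34 graphs on five vertices, the 151,948 edge-critical 5-chromatic graphs on at most 12 vertices, and the Ramsey$(4,4)$ graphs on 13 vertices.
- Fox, He and Manners [3] proved the case $q=k$ by an entropy argument.
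- Sun, Wang and Zeng [6] recently proved the remaining range $q>k\ge6$. They quote the cases $k=4,5$ from [4, 5].

To my knowledge, the computer-assisted proof in [5] is thus the only previous proof of Theorem 1 for all $q$.

**What is new.** The contribution of this paper is a proof of Theorem 1 that needs no computer, no list of graphs and no structure theorem for critical graphs. It does not assume the 4-chromatic theorem either, since the same argument proves the part of it that we need. We prove the following statement.

**Theorem 2.** *Let $q\ge k\ge4$ be integers with $q\ge5$. If $G$ is a connected graph on $n$ vertices with $\chi(G)\ge k$, then $P(G,q)\le(q)_k(q-1)^{n-k}$, with equality if and only if $G$ is $K_k$ with trees attached.*

Sections 2–4 prove the cases $k=4$ and $k=5$, and hence Theorem 1. Section 5 is not needed for Theorem 1. It treats $k\ge6$, and so gives a short proof of the cases settled in [6]. The only case of Tomescu's conjecture not reproved here is $q=k=4$.

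**Method and credit.** Two tools come from Fox, He and Manners [3], and we prove both. Lemma 4 is a relative form of their Overprediction Lemma, and Claim 5 is their bound on the probability that two vertices share a colour. In [3] and [6] these tools are applied to all vertices, in a random order. We apply them only to a few chosen vertices, and bound the rest of the graph by induction on $k$.

Deleting an independent set to lower the chromatic number is also a step in [5]. Here, however, the cost of restoring the set is measured in a random colouring of the whole graph, where minimality controls it. A recolouring argument (Claim 6) handles the possibility that the set disconnects the graph.

## 2. Two counting lemmas

Fix $q\ge5$ and put $y=q-1$ and $p=1/y$, so that $0<p\le 1/4$. A *colouring* means a $q$-colouring unless we say otherwise. Write $P(G)=P(G,q)$ and
$$w(G)=\frac{P(G)}{y^{|V(G)|}}.$$
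The function $w$ is multiplicative over components. For $k\ge 4$ put $\beta_k=w(K_k)=(q)_k/y^k$, so that
$$\beta_4=(1-p^2)(1-2p),\qquad \beta_k=\bigl(1-(k-2)p\bigr)\beta_{k-1}\quad(k\ge5).$$
The inequality in Theorem 2 reads $w(G)\le\beta_k$. By convention we also put $\beta_3=1$.

The first lemma is standard; compare [4].

**Lemma 3.** *Let $G$ be connected.*

*(a) $w(G)\le w(H)$ for every nonempty subgraph $H$ of $G$.*

*(b) If $G$ is not bipartite, then $w(G)\le 1$.*

*(c) Theorem 2 holds for $G$ if $G$ contains $K_k$.*

*Proof.* (a) Order the vertices so that those of $H$ come first and every other vertex has an earlier neighbour. Once $H$ is coloured, each further vertex has at most $y$ available colours.

(b) An odd cycle of length $\ell$ has $y^\ell-y$ colourings. Apply (a).

(c) Use the order in (a) with $H=K_k$. If every vertex outside $H$ has exactly one earlier neighbour, then $G$ is $K_k$ with trees attached, and every such graph has $w=\beta_k$. Otherwise, let $v$ be the first vertex outside $H$ with two earlier neighbours $a$ and $b$. The vertices before $v$ induce $K_k$ with trees attached, so they have a colouring in which $a$ and $b$ differ. That colouring extends to $v$ in fewer than $y$ ways. Hence $w(G)<\beta_k$. ∎

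Now let $G$ be a graph with $P(G)>0$ and let $F$ be an induced subgraph. Order $V(G)$ with the vertices of $F$ first. For a vertex $v$ outside $F$ and a colouring $c$ of $G$, let $X_v(c)\ge1$ be the number of colours that $c$ does not use on the earlier neighbours of $v$. Let $M_v$ be the geometric mean of $X_v(c)/y$ over all colourings $c$ of $G$.

**Lemma 4.** $\displaystyle w(G)\le w(F)\prod_{v\notin V(F)}M_v.$

*Proof.* Choose a colouring of $F$ uniformly at random. Then colour the other vertices in order, each uniformly among its available colours, stopping if none is available. A given colouring $c$ of $G$ is produced with probability
$$\frac1{P(F)\prod_v X_v(c)}.$$
These $P(G)$ probabilities have sum at most 1. By the AM–GM inequality, their geometric mean is at most $1/P(G)$. Thus $P(G)\le P(F)\prod_v(yM_v)$. ∎

## 3. A smallest counterexample

Fix $k$ with $4\le k\le q$. If $k\ge5$, assume that Theorem 2 holds for $k-1$. Applying this assumption to one component and Lemma 3(b) to the others gives
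$$w(F)\le\beta_{k-1}\quad\text{if }\chi(F)\ge k-1\text{ and }F\text{ has no bipartite component.}\tag{1}$$
For $k=4$, statement (1) follows from Lemma 3(b) alone.

Suppose that Theorem 2 fails for $k$ and $q$, and let $G$ be a counterexample with the fewest vertices. By Lemma 3(c), $G$ contains no $K_k$, and $w(G)\ge\beta_k>0$. In particular, $G$ is not complete.

Every proper induced subgraph of $G$ is $(k-1)$-colourable. Otherwise it would have a component $H$ with $\chi(H)\ge k$ and no $K_k$, and then $w(G)\le w(H)<\beta_k$ by Lemma 3(a) and minimality. It follows that $G$ has minimum degree at least $k-1$.

From now on, probabilities and expectations refer to a uniformly random colouring $c$ of $G$.

**Claim 5.** *If $a\ne b$, then $\Pr[c(a)=c(b)]<p$.*

*Proof.* We may assume that $a$ and $b$ are nonadjacent. Identifying them gives a connected graph $G'$ with $\chi(G')\ge k$. It has minimum degree at least $k-2\ge2$, so it has no leaves. It is not $K_k$, for then $G-a-b$ would be $K_{k-1}$, and $a$, having degree at least $k-1$, would complete a $K_k$ in $G$. By minimality, $w(G')<\beta_k\le w(G)$. Hence $\Pr[c(a)=c(b)]=P(G')/P(G)<p$. ∎

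In the setting of Lemma 4, suppose that $v$ has at least $d$ earlier neighbours. Fix $d$ of them, and let $Z$ count the pairs among these that receive the same colour. These $d$ vertices carry at least $d-Z$ colours, so $X_v\le q-d+Z$. (This count also appears in [6].) By AM–GM,
$$M_v\le \frac{\mathbb E X_v}{y}\le 1-(d-1)p+p\,\mathbb EZ.\tag{2}$$
Claim 5 gives $\mathbb EZ\le\binom d2p$, and therefore
$$M_v\le g_d:=1-(d-1)p+\binom d2p^2.\tag{3}$$
Note that $g_1=1$.

**Claim 6.** *Let $I$ be an independent set of size $k-2$, and let $B$ be the set of vertices in bipartite components of $G-I$. Then*
$$
w(G)\le\begin{cases}\beta_{k-1}\,g_{k-1}^{\,k-2}&\text{if }B=\emptyset,\\[2pt]
\beta_{k-1}\,g_{k-2}^{\,k-2}\,g_{k-1}&\text{if }B\ne\emptyset.\end{cases}
$$

*Proof.* Let $F=G-I-B$. Since $\chi(G-I)\ge k-1\ge3$, we have $\chi(F)\ge k-1$. So $w(F)\le\beta_{k-1}$ by (1).

If $B=\emptyset$, each vertex of $I$ has at least $k-1$ neighbours in $F$, and Lemma 4 and (3) give the bound.

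Suppose that $B\neq\emptyset$. Then $G-B$ is $(k-1)$-colourable. *Every $(k-1)$-colouring of $G-B$ gives the vertices of $I$ distinct colours.* Otherwise two colours would be absent from $I$, and using them on $B$ would give a $(k-1)$-colouring of $G$.

Fix a $(k-1)$-colouring of $G-B$ in which $I$ receives the colours $1,\dots,k-2$. We make two observations.

- Each $v\in I$ has neighbours in $F$ in all $k-3$ colours used on $I\setminus\{v\}$. Otherwise we could recolour $v$ to repeat a colour on $I$.
- At most one vertex of $I$ has no neighbour of colour $k-1$ in $F$. Otherwise we could recolour two vertices of $I$ with $k-1$.

So every vertex of $I$ has a neighbour in $F$, and at least $k-3$ of them have at least $k-2$ neighbours in $F$.

Order the vertices with $F$ first, then $I$, then $B$, so that each vertex of $B$ has an earlier neighbour. This is possible because $G$ is connected. A vertex of $B$ has more than $|I|$ neighbours, all in $I\cup B$, so $|B|\ge2$. The last vertex of $B$ has at least $k-1$ earlier neighbours, and the one before it has at least $k-2$. Lemma 4 and (3) now give
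$$w(G)\le\beta_{k-1}\cdot g_{k-2}^{\,k-3}\cdot g_{k-2}\cdot g_{k-1}.\qquad ∎$$

## 4. Proof of Theorem 1

We show that $w(G)<\beta_k$, a contradiction, first for $k=4$ and then for $k=5$. Four polynomials occur:

| | $g_2$ | $g_3$ | $g_4$ | $h$ |
|---|---|---|---|---|
| formula | $1-p+p^2$ | $1-2p+3p^2$ | $1-3p+6p^2$ | $1-3p+4p^2$ |
| value at $p=1/4$ | $13/16$ | $11/16$ | $5/8$ | $1/2$ |

Each is positive, nonincreasing and convex on $[0,1/4]$, and equals 1 at $p=0$. Any product $f$ of them has the same properties, because $(uv)''=u''v+2u'v'+uv''$. Convexity gives the following rule for any constant $\lambda$ and any $0<p_0\le1/4$.

> **Endpoint rule.** If $f(p)\le1-\lambda p$ holds at $p=p_0$, then it holds for all $0<p\le p_0$. The same is true for strict inequality.

### The case $k=4$

Since $p(1-2p)\le1/8$, we have
$$\beta_4=1-2p-p^2(1-2p)\ge 1-\tfrac{17}{8}p.$$
As $G$ is not complete, it has an independent set $I$ of size 2. Apply Claim 6, recalling that $\beta_3=1$.

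*Suppose $B\ne\emptyset$.* Then $w(G)\le g_2^2g_3<1-\frac{17}8p$ by the endpoint rule, since at $p=1/4$ the last inequality reads $\frac{1859}{4096}<\frac{1920}{4096}$.

*Suppose $B=\emptyset$ and $q\ge6$.* Then $w(G)\le g_3^2<1-\frac{17}8p$, since at $p=1/5$ the last inequality reads $\left(\frac{18}{25}\right)^2<\frac{23}{40}$.

*Suppose $B=\emptyset$ and $q=5$.* Here we estimate the geometric mean directly. Take $F=G-I$, so that $w(F)\le1$. For each $v\in I$, define $Z$ as above with $d=3$. Then $X_v\le2+Z\le2(3/2)^Z$ by Bernoulli's inequality, and $\mathbb EZ\le3/4$. So $M_v\le\frac12(3/2)^{3/4}$, and Lemma 4 gives
$$w(G)\le\frac14\Bigl(\frac32\Bigr)^{3/2}=\frac{\sqrt{216}}{32}<\frac{15}{32}=\beta_4.$$

This proves Theorem 2 for $k=4$.

### The case $k=5$

Recall that $\beta_5=(1-3p)\beta_4$.

*Suppose $G$ has an independent set of size 3.* At $p=1/4$ we have
$$g_4^3=\frac{125}{512}<\frac14,\qquad g_3^3g_4=\frac{6655}{32768}<\frac14.$$
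By the endpoint rule, both products are less than $1-3p$ for all $0<p\le1/4$. Claim 6 gives $w(G)<\beta_5$.

*Suppose $G$ has no independent set of size 3.* Choose nonadjacent vertices $u,v$ and let $F=G-u-v$. Some component of $F$ has chromatic number at least 4. No component of $F$ is bipartite. Indeed, a vertex of a bipartite component would have two nonadjacent neighbours in that component, since $F$ has minimum degree at least 2. These two and a vertex of the former component would be independent. So $w(F)\le\beta_4$ by (1).

Among any four vertices of $G$, the nonadjacent pairs form a triangle-free graph, so there are at most four such pairs. Thus, for $d=4$, Claim 5 gives $\mathbb EZ<4p$, and (2) gives $M_u,M_v<h$. Since $h^2=1/4$ at $p=1/4$, the endpoint rule gives $h^2\le1-3p$. By Lemma 4,
$$w(G)<\beta_4h^2\le\beta_5.$$

This proves Theorem 2 for $k=5$. If $G$ is $K_5$ with trees attached, then equality holds for every integer $q\ge5$, so it is an identity of polynomials. The proof of Theorem 1 is complete. ∎

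## 5. Larger chromatic numbers

We finish Theorem 2 by induction on $k$. Let $k\ge6$, assume the theorem for $k-1$ and every admissible number of colours, and let $G$ be the counterexample of Section 3, with $n$ vertices. Put $s=k-2\ge4$, so that $p\le1/(s+1)$.

*Suppose $G$ has an independent set of size $s$.* Since $g_{d+1}-g_d=p(dp-1)$, we have $0<g_{s+1}\le g_s\le1$. Claim 6 therefore gives $w(G)\le\beta_{k-1}g_s^s$. On $[0,1/(s+1)]$ the polynomial $g_s$ is positive and convex, so $g_s^s$ is convex. At $p=1/(s+1)$,
$$g_s=\frac12+\frac{s+3}{2(s+1)^2}<\frac23,\qquad\text{so}\qquad g_s^s<\Bigl(\frac23\Bigr)^s<\frac1{s+1}=1-sp.$$
By convexity, $g_s^s<1-sp$ for all $0<p\le1/(s+1)$. Hence $w(G)<\beta_k$, a contradiction.

*Suppose every independent set $I$ has at most $k-3$ vertices.* Then $G-I$ has no bipartite component $B$, since a $(k-1)$-colouring of $G-B$ would miss two colours on $I$ and would extend to $G$. Also $\chi(G-I)\ge k-1$. So (1), applied with $q-1\ge k-1\ge5$ colours, gives
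$$P(G-I,q-1)\le(q-1)_{k-1}(q-2)^{n-|I|-k+1}.$$

Choose a vertex $v$ whose set $U$ of non-neighbours (excluding $v$) is nonempty. The minimum degree gives $|U|\le n-k$. The set $U$ is not independent. Otherwise every neighbour of a vertex $u\in U$ would be a neighbour of $v$, and a $(k-1)$-colouring of $G-u$ would extend to $G$ by giving $u$ the colour of $v$.

Count the colourings of $G$ by the colour of $v$ and its colour class $\{v\}\cup J$:
$$
\begin{aligned}
P(G,q)&=q\sum_{\substack{J\subseteq U\\ J\text{ independent}}}P(G-v-J,\,q-1)\\
&<(q)_k(q-2)^{n-k}\sum_{J\subseteq U}(q-2)^{-|J|}\\
&=(q)_k(q-2)^{n-k}\Bigl(\frac{q-1}{q-2}\Bigr)^{|U|}\le(q)_k(q-1)^{n-k}.
\end{aligned}
$$
This contradiction proves Theorem 2. ∎
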